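\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[DIV=12,oneside]{typearea}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ma}{\mu_{\mathrm{axes}}}
\newcommand{\am}{{\alpha_{\max}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The weak Harnack inequality by duality]{The weak Harnack inequality for direction-dependent local-nonlocal operators by duality}
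\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weak parabolic Harnack inequality and the H\"older estimate of Chaker, Kassmann and Weidner for direction-dependent local-nonlocal operators. The weak Harnack inequality comes from the overlap of a forward and a backward solution. Its proof uses no iteration, no Bombieri--Giusti or covering lemma, no weighted Poincar\'e inequality and no off-diagonal heat kernel bound. The constants are robust, and two of the original hypotheses are not needed: the Sobolev inequality and the decay of the jumping measure at infinity.
\end{abstract}

\maketitle

\section{Introduction}

This note simplifies the regularity theory of Chaker, Kassmann and Weidner \cite{CKW} for the equation $\partial_t u-Lu=f$ in a bounded cylinder $I\times\Omega\subset\R^{d+1}$, where
\[
Lu(t,x)=\mathrm{p.v.}\int_{\R^d}(u(t,y)-u(t,x))\,\mu(t,x,\mathrm{d}y)+\dvg\big(A(t,x)\nabla u(t,x)\big).
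\]
Here $d=d_1+d_2$, and $\nabla$ and $\dvg$ always act on the last $d_2$ variables only. The measures $\mu(t,x,\cdot)$ may be singular. They and the matrices $A(t,x)\in\R^{d_2\times d_2}$ are merely measurable in $(t,x)$.

Each direction has its own order. We fix $\alpha_0\in(0,2)$ and $\alpha_1,\dots,\alpha_{d_1}\in[\alpha_0,2)$, and put $\alpha_k=2$ for $k>d_1$. The model case is $(\mu,A)=(\ma,\Id)$, with
\[
\ma(x,\mathrm{d}y)=\sum_{k=1}^{d_1}(2-\alpha_k)|x_k-y_k|^{-1-\alpha_k}\d y_k\prod_{i\ne k}\delta_{x_i}(\mathrm{d}y_i).
\]

\subsubsection*{An anisotropic metric}
Let $\am=\max\{1,\alpha_1,\dots,\alpha_d\}$ and $\beta=\sum_{k=1}^d1/\alpha_k$, so that $d/2\le\beta\le d/\alpha_0$. The balls of the metric $\max_k|x_k-y_k|^{\alpha_k/\am}$ are the boxes
\[
M_r(x)=\prod_{k=1}^d\big(x_k-r^{\am/\alpha_k},\,x_k+r^{\am/\alpha_k}\big),\qquad |M_r(x)|=2^dr^{\am\beta}.
\]
We abbreviate $M_r=M_r(0)$ and write $[v]_M$ for the mean of $v$ over $M$.

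\subsubsection*{Assumptions and main results}
As in \cite{CKW}, the equation is interpreted through the forms
\[
\cE^t_\Omega(u,v)=\int_\Omega\int_\Omega(u(x)-u(y))(v(x)-v(y))\,\mu(t,x,\mathrm{d}y)\d x+\int_\Omega A(t,x)\nabla u\cdot\nabla v\d x.
\]
We write $\cE^*_\Omega$ for the form of $(\ma,\Id)$ and omit the subscript if $\Omega=\R^d$. Let $H$ be the Hilbert space of functions with $\|v\|_H^2=\|v\|_{L^2(\R^d)}^2+\cE^*(v,v)<\infty$. Fix $\Lambda\ge1$. The following conditions are imposed for every $t\in I$.

\begin{assumption}\label{ass:sym}
The measure $\mu(t,x,\mathrm{d}y)\d x$ is symmetric in $(x,y)$, and $A$ is symmetric.
\end{assumption}

\begin{assumption}\label{ass:tail}
We have $0\le A(t,\cdot)\le\Lambda\,\Id$ a.e., and for $x\in\R^d$, $h\in(0,1]$, $1\le k\le d$,
\begin{equation}\label{eq:tail}
\mu(t,x,\{y:|x_k-y_k|\ge h\})\le\Lambda(2-\alpha_k)h^{-\alpha_k}.
\end{equation}
\end{assumption}

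\begin{assumption}\label{ass:poinc}
For every box $M=M_r(x_0)$ with $r\le1$ and every $v\in H$,
\begin{align}
\|v-[v]_M\|_{L^2(M)}^2&\le\Lambda r^{\am}\cE^t_M(v,v),\label{eq:poinc}\\
\cE^t_M(v,v)&\le\Lambda\,\cE^*_M(v,v).\label{eq:upper}
\end{align}
\end{assumption}

Let $\cK_0(\alpha_0,\Lambda)$ be the class of pairs $(\mu,A)$ that satisfy these three assumptions.

\begin{remark}
This class contains the class $\cK(\alpha_0,\Lambda)$ of \cite{CKW}, and hence all the examples given there.\footnote{In the definition of $\cE^t_\Omega$ in \cite{CKW}, the local part is printed with the subscript $\R^d$. We read it as $\Omega$, which is how it is used in that paper.} We have substituted $h=\rho^{\am/\alpha_k}$ in the tail condition, and we have deleted the Sobolev inequality and the tail condition at large scales. The bound $A\ge0$ is implicit in \cite{CKW}. To derive it, insert $\varphi(x)\cos(n\xi\cdot x)$ and $\varphi(x)\sin(n\xi\cdot x)$ in \eqref{eq:poinc}, where $\varphi\in C_c^\infty(M)$ and $\xi_1=\dots=\xi_{d_1}=0$. Then add, divide by $n^2$ and let $n\to\infty$. The jump energies stay bounded, because in \cite{CKW} they are dominated by those of $\ma$.
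\end{remark}

We prove the two main results of \cite{CKW}, Theorems 1.4 and 1.6, in the following form. Infima and oscillations are always essential ones.

\begin{theorem}[Weak Harnack inequality]\label{thm:wH}
For $\ell\in(0,2)$ there is $c=c(d,\alpha_0,\Lambda,\ell)$ with the following property. Let $(\mu,A)\in\cK_0(\alpha_0,\Lambda)$, and let $u$ be a supersolution of $\partial_tu-Lu=f$ in $Q=(-1,1)\times M_2$ that is nonnegative in $(-1,1)\times\R^d$. Then
\begin{equation}\label{eq:wH}
\|u(t_1)\|_{L^1(M_{1/2})}\le c\Big(\inf_{M_{1/2}}u(t_2)+\|f\|_{L^\infty(Q)}\Big)
\end{equation}
for all $t_1,t_2\in(-1,1)$ with $t_2-t_1\ge\ell$. In particular, with $c=c(d,\alpha_0,\Lambda)$,
\begin{equation}\label{eq:wH2}
\|u\|_{L^1(U_\ominus)}\le c\Big(\inf_{U_\oplus}u+\|f\|_{L^\infty(Q)}\Big),
\end{equation}
where $U_\ominus=(-1,-1+2^{-\am})\times M_{1/2}$ and $U_\oplus=(1-2^{-\am},1)\times M_{1/2}$.
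\end{theorem}

\begin{theorem}[H\"older regularity estimate]\label{thm:HR}
There is $\gamma=\gamma(d,\alpha_0,\Lambda)\in(0,1)$ with the following property. Let $(\mu,A)\in\cK_0(\alpha_0,\Lambda)$, and let $u$ solve $\partial_tu-Lu=0$ in $Q=I\times\Omega$. Then $u$ has a continuous version in $Q$, and for every $Q'\Subset Q$,
\begin{equation}\label{eq:HR}
\sup_{(t,x),(s,y)\in Q'}\frac{|u(t,x)-u(s,y)|}{\big(|x-y|+|t-s|^{1/\am}\big)^\gamma}\le\frac{16\,\|u\|_{L^\infty(I\times\R^d)}}{\eta^\gamma}
\end{equation}
with $\eta=\eta(Q,Q',\alpha_0)>0$.
\end{theorem}

\begin{remark}
(i) The orders $\alpha_k$ enter the constants only through $\alpha_0$, so both estimates are robust as $\alpha_k\nearrow2$.

(ii) Replacing $\eta$ by $16^{-1/\gamma}\eta$ gives \eqref{eq:HR} without a prefactor, as it is displayed in \cite{CKW}. The proof there absorbs a factor $12$ in the same way. This makes $\eta$ depend on $\gamma$, which is not recorded in \cite{CKW} but cannot be avoided. Indeed, let $d=d_2=3$, $\nu\in(0,1)$ and $A=\Id+(\frac{2}{\nu(\nu+1)}-1)\frac{x\otimes x}{|x|^2}$. Then $u=(|x|\wedge1)^\nu x_1/|x|$ is a stationary solution in the unit ball, which forces $\gamma\le\nu$. As $\nu\to0$ we have $u(e_1/2)-u(-e_1/2)\to2$, whereas $\eta^{-\gamma}\to1$ for fixed $\eta$.
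\end{remark}

The idea behind Theorem \ref{thm:wH} is as follows. Consider a solution $v$ with zero exterior data that starts with unit mass in $M_{1/2}$. After a short time it is bounded below on a set of small but definite measure. An estimate for $\log v$ then shows that $v\ge\delta$ on most of the cylinder over $M_1$. The same holds for a solution $\hat v$ that runs backward from a probability density $\phi$ at time $t_2$. Hence $v$ and $\hat v$ overlap. Since $\int v\hat v\d x$ is constant in time, $\int v(t_2)\phi\d x$ is bounded below. As $\phi$ is arbitrary, this is a pointwise bound, and it passes to $u$ by comparison.

\subsubsection*{Related literature}
The proof in \cite{CKW} follows Moser's method, as do those in \cite{FK13,KW22}. It combines a weighted Poincar\'e inequality, a logarithmic estimate, Caccioppoli inequalities for powers of $u$, two Moser iterations and the lemma of Bombieri and Giusti. Of these we keep only a logarithmic estimate. We use it in Kruzhkov's form \cite{Kru64}, where the logarithm is truncated and the unweighted Poincar\'e inequality suffices. Kruzhkov's method is usually completed by a local maximum principle, proved by iteration, and by a covering argument; see \cite{GI21}. Here duality makes both unnecessary.

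The closest earlier approach is that of Nash \cite{Nas58} and of Fabes and Stroock \cite{FS86}; see also Komatsu \cite{Kom88} for jump forms. We borrow Nash's $L^2$ decay estimate and the idea of his moment bound. From \cite{FS86} we take the idea of pairing a forward with a backward solution. For nonlocal forms, this approach gives lower bounds for Dirichlet heat kernels in \cite{BBCK09} and, recently, in \cite{CDW26}. Those papers use off-diagonal upper bounds, obtained by Davies' method and Meyer's construction, together with a weighted Poincar\'e inequality. We need neither. One application of the Cauchy--Schwarz inequality localizes the mass, with a bounded test function of the kind used for $L^1$ data since \cite{BG89}.

Our small improvements of the statement have precedents. For time-independent Dirichlet forms, Liu \cite{Liu24} shows that the $L^1$ weak Harnack inequality is equivalent to a lower bound for the Dirichlet heat kernel. Using earlier heat kernel results, that paper also obtains both from tail, cut-off and Poincar\'e conditions without a Sobolev inequality. Liao and Weidner \cite{LW24} prove a time-slice estimate like \eqref{eq:wH} for kernels with an isotropic pointwise upper bound. Their paper also contains a relative of Step 3 in Section \ref{sec:mass}, and it uses a dual problem to study global solutions. Finally, Section \ref{sec:HR} is the usual oscillation argument, as in \cite{FK13,CKW}.

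Thus the single devices are classical, and the simplification lies in their combination. The only theorem we quote is J.-L.~Lions' existence theorem. The price is that our argument, unlike Moser's, depends on the linearity of the equation.

\subsubsection*{Outline}
Section \ref{sec:prel} collects standard facts on weak solutions. Sections \ref{sec:log} and \ref{sec:mass} contain the two estimates on which the proof rests. Theorems \ref{thm:wH} and \ref{thm:HR} are proved in Sections \ref{sec:wH} and \ref{sec:HR}.

\section{Preliminaries}\label{sec:prel}

From now on $(\mu,A)\in\cK_0(\alpha_0,\Lambda)$. Unless stated otherwise, $c$ denotes positive constants that depend only on $d,\alpha_0,\Lambda$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$.

\subsection{Cut-off functions}
Put
\[
\Gamma^t(\tau)(x)=\int_{\R^d}(\tau(x)-\tau(y))^2\mu(t,x,\mathrm{d}y)+A(t,x)\nabla\tau(x)\cdot\nabla\tau(x).
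\]

\begin{lemma}\label{lem:cutoff}
Let $\tau:\R^d\to[0,1]$ vanish outside $\Omega$ and have Euclidean Lipschitz constant at most $K$, where $K\ge1$. Then $\Gamma^t(\tau)\le cK^2$ and $\cE^t(\tau,\tau)=\|\Gamma^t(\tau)\|_1\le cK^2|\Omega|$.
\end{lemma}

\begin{proof}
We have $(\tau(x)-\tau(y))^2\le K^2\sum_k(1\wedge|x_k-y_k|^2)$, and by \eqref{eq:tail},
\[
\int_{\R^d}(1\wedge|x_k-y_k|^2)\,\mu(t,x,\mathrm{d}y)\le\int_0^12h\,\Lambda(2-\alpha_k)h^{-\alpha_k}\d h\le2\Lambda.
\]
This gives the first bound. For the second, note that $\|\Gamma^t(\tau)\|_1\le2\int_\Omega\Gamma^t(\tau)\d x$ by symmetry.
\end{proof}

The pair $(\ma,\Id)$ satisfies Assumptions \ref{ass:sym} and \ref{ass:tail} with $\Lambda=2/\alpha_0$, so the proof applies to it as well. Hence compactly supported Lipschitz functions belong to $H$, and multiplication by such a function is bounded on $H$.

\subsection{Function spaces and weak solutions}
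Summing \eqref{eq:tail} over $k$ gives
\begin{equation}\label{eq:tail2}
\mu(t,x,\R^d\setminus M_\rho(x))\le2d\Lambda\rho^{-\am},\qquad0<\rho\le1.
\end{equation}
Moreover, $\cE^t(v,v)\le c\|v\|_H^2$. Indeed, any two points with $|x-y|_\infty<1/2$ lie in a common cube $M_1(z)$, $z\in\Z^d$, where \eqref{eq:upper} applies. The other pairs contribute at most $c\|v\|_2^2$, by \eqref{eq:tail} and symmetry.

Let $H_\Omega=\{v\in H:v=0\text{ outside }\Omega\}$, and let $H_\Omega'$ be its dual.

\begin{definition}
Let $f\in L^\infty(I\times\Omega)$. We call $u\in L^\infty(I\times\R^d)$ a supersolution of $\partial_tu-Lu=f$ in $I\times\Omega$ if $\chi u\in C(I;L^2)\cap L^2_{\mathrm{loc}}(I;H)$ for all $\chi\in C_c^\infty(\Omega)$, and
\[
\int(u(t_2)-u(t_1))\phi\d x+\int_{t_1}^{t_2}\cE^t(u,\phi)\d t\ge\int_{t_1}^{t_2}\!\!\int f\phi\d x\d t
\]
for all $t_1<t_2$ in $I$, all $G\Subset\Omega$ and all $0\le\phi\in H_G$. It is a solution if equality always holds.
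\end{definition}

Solutions and supersolutions in the sense of \cite{CKW} have these properties, as one sees by taking test functions that do not depend on time. If $\chi\in C_c^\infty(\Omega)$ equals $1$ near $\overline G$, then $|\cE^t((1-\chi)u,\phi)|\le C\|u\|_\infty\|\phi\|_1$ by \eqref{eq:tail2}. Hence $t\mapsto\cE^t(u(t),\cdot)$ belongs to $L^2_{\mathrm{loc}}(I;H_G')$.

\begin{lemma}[Scaling]\label{lem:scaling}
Let $r\in(0,1]$, $\tilde t=t_0+r^\am t$ and $Sx=x_0+(r^{\am/\alpha_k}x_k)_{k=1}^d$. Then
\[
\tilde\mu(t,x,B)=r^\am\mu(\tilde t,Sx,SB),\qquad\tilde A(t,x)=A(\tilde t,Sx)
\]
is a pair in $\cK_0(\alpha_0,\Lambda)$, and it satisfies \eqref{eq:tail2} for all $\rho\le1/r$. If $u$ is a solution with $f=0$, then $u(\tilde t,Sx)$ is one for the new pair in the rescaled cylinder.
\end{lemma}

\begin{proof}
Change variables, using $SM_\rho(x)=M_{r\rho}(Sx)$ and $\tilde\cE^t_\Omega(u\circ S,v\circ S)=r^{\am(1-\beta)}\cE^{\tilde t}_{S\Omega}(u,v)$. The pair $(\ma,\Id)$ is mapped to itself.
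\end{proof}

\subsection{The Dirichlet problem}
Let $D=(-\frac32,\frac32)^d$, and observe that
\[
M_{1/2}\subset(-\tfrac12,\tfrac12)^d,\qquad M_1=(-1,1)^d\Subset D\Subset M_2.
\]
Let $z\in C([t_1,t_2];L^2)\cap L^2(t_1,t_2;H)$ and $F\in L^2(t_1,t_2;H_D')$. We write $\partial_tz\le F$ if $\int(z(t)-z(s))\phi\d x\le\int_s^t\langle F,\phi\rangle$ for all $s<t$ and all $0\le\phi\in H_D$. We write $\partial_tz=F$ if equality holds for all $\phi\in H_D$.

\begin{lemma}[Chain rule]\label{lem:chain}
\textup{(i)} Let $\partial_tz=F$ with $z=0$ outside $D$, and let $\Phi\in C^1(\R)$ have a Lipschitz derivative. Suppose that $\psi$ is Lipschitz with compact support in $D$, or that $\psi\equiv1$ and $\Phi'(0)=0$. Then
\[
\int_D\psi\,\Phi(z(t_2))\d x-\int_D\psi\,\Phi(z(t_1))\d x=\int_{t_1}^{t_2}\langle F,\psi\,\Phi'(z)\rangle\d t.
\]
\textup{(ii)} If $\partial_tz\le F$ and $z\le0$ outside $D$, then $\|z^+(t_2)\|_2^2-\|z^+(t_1)\|_2^2\le2\int_{t_1}^{t_2}\langle F,z^+\rangle\d t$.
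\end{lemma}

\begin{proof}
In case (ii) put $\psi\equiv1$ and $\Phi(s)=(s^+)^2$. Let $z_h(t)$ and $F_h(t)$ be the means of $z$ and $F$ over $(t,t+h)$. Then $\phi_h=\psi\Phi'(z_h)$ takes values in $H_D$, and
\[
\frac{\mathrm d}{\mathrm dt}\int_D\psi\,\Phi(z_h)\d x=\int\frac{z(t+h)-z(t)}h\,\phi_h(t)\d x=\langle F_h(t),\phi_h(t)\rangle,
\]
with $\le$ in the last step in case (ii). Integrate over $(t_1,t_2-h)$ and let $h\to0$. We have $F_h\to F$ in $L^2(H_D')$. The functions $\phi_h$ are bounded in $L^2(H_D)$ and tend to $\psi\Phi'(z)$ in $L^2(L^2)$, hence weakly in $L^2(H_D)$. The claims follow.
\end{proof}

A \emph{Dirichlet solution} on $[t_1,t_2]$ is a function $v\in C([t_1,t_2];L^2)\cap L^2(t_1,t_2;H_D)$ with $\partial_tv=-\cE^t(v,\cdot)$. A comparison of the integrands shows that
\begin{equation}\label{eq:markov}
\cE^t(z,z^+)\ge\cE^t(z^+,z^+)\ge0,
\end{equation}
and likewise for $\cE^*$. Thus $v(t_1)\ge0$ implies $v\ge0$, by Lemma \ref{lem:chain}(ii) with $z=-v$. For existence we use the following classical result.

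\begin{theorem}[J.-L.~Lions, see {\cite[Theorem 10.9]{Bre11}}]\label{thm:lions}
Let $V$ be a Hilbert space that is densely and continuously embedded in $L^2(D)$. Let $b_t$, $t\in[t_1,t_2]$, be uniformly bounded bilinear forms on $V$, measurable in $t$, with $b_t(v,v)\ge\kappa\|v\|_V^2-C\|v\|_2^2$ for some $\kappa,C>0$. Then for every $g\in L^2(D)$ there is $v\in C([t_1,t_2];L^2(D))\cap L^2(t_1,t_2;V)$ with $v(t_1)=g$ and $\partial_tv=-b_t(v,\cdot)$ in $L^2(t_1,t_2;V')$.
\end{theorem}

\section{An inequality for \texorpdfstring{$\log v$}{log v}}\label{sec:log}

We show that a lower bound on a small set spreads to most of the cylinder. Given $0<\delta<m$, consider the truncated logarithm
\[
\Psi(s)=\log\frac{m+s}{\delta+s},\qquad s\ge0.
\]
The concavity of $e^{-\Psi}=1-\frac{m-\delta}{m+s}$ yields an inequality of Picone type.

\begin{lemma}\label{lem:picone}
Let $0\le v\in H_D$ and $w=\Psi(v)$. Let $\tau$ be Lipschitz with compact support in $D$ and $\tau=1$ on $M_1$. Then
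\[
\cE^t(v,\tau^2\Psi'(v))\ge\cE^t_{M_1}(w,w)-\cE^t(\tau,\tau).
\]
\end{lemma}

\begin{proof}
Since $e^{-\Psi}$ is concave, we have $\Psi''\ge(\Psi')^2$ and $(a-b)\Psi'(a)\ge e^{\Psi(a)-\Psi(b)}-1$ for $a,b\ge0$. Put $\zeta=w(x)-w(y)$. The nonlocal integrand on the left is then at least
\[
\tau(x)^2(e^\zeta-1)+\tau(y)^2(e^{-\zeta}-1)=\big(\tau(x)e^{\zeta/2}-\tau(y)e^{-\zeta/2}\big)^2-(\tau(x)-\tau(y))^2.
\]
On $M_1\times M_1$ the first square on the right equals $4\sinh^2(\zeta/2)\ge\zeta^2$, and elsewhere we discard it. With $|\xi|_A^2=A\xi\cdot\xi$, the local integrand is at least $|\tau\nabla w+\nabla\tau|_A^2-|\nabla\tau|_A^2$. Here the first term is nonnegative and equals $|\nabla w|_A^2$ on $M_1$.
\end{proof}

\begin{proposition}\label{prop:log}
For $m,\sigma,\eps>0$ there is $\delta=\delta(d,\alpha_0,\Lambda,m,\sigma,\eps)>0$ such that every Dirichlet solution $v\ge0$ on $[0,T]$, $T\le2$, with $|M_1\cap\{v(0)\ge m\}|\ge\sigma$ satisfies
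\[
\big|\{(t,x)\in(0,T)\times M_1:v(t,x)<\delta\}\big|\le\eps.
\]
\end{proposition}

\begin{proof}
In this proof $c$ may depend on $\sigma$, but not on $\delta$. Let $w=\Psi(v)$ and $N=\log(m/\delta)$. Then
\[
0\le w\le N,\qquad w\le\log2\ \text{ on }\{v\ge m\},\qquad w\ge N-\log2\ \text{ on }\{v<\delta\}.
\]
Choose $0\le\tau\le1$ as in Lemma \ref{lem:picone}, with $\int\tau^2\d x\le|M_1|+\sigma/2$ and with a Lipschitz constant that depends only on $d$ and $\sigma$. By Lemmas \ref{lem:chain}(i), \ref{lem:picone} and \ref{lem:cutoff}, for every $t\le T$,
\begin{equation}\label{eq:log}
\int_{M_1}w(t)\d x+\int_0^t\cE^s_{M_1}(w,w)\d s\le\int\tau^2w(0)\d x+c\le\Big(|M_1|-\frac\sigma2\Big)N+c.
\end{equation}
In particular, $[w(t)]_{M_1}\le(1-2\sigma')N+c$, where $\sigma'=\sigma/(4|M_1|)$. If $N$ is large, it follows that $w-[w(t)]_{M_1}\ge\sigma'N$ on $\{v<\delta\}$. By Chebyshev's inequality, \eqref{eq:poinc} and \eqref{eq:log}, the measure in question is at most
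\[
\frac{\Lambda}{(\sigma'N)^2}\int_0^T\cE^s_{M_1}(w,w)\d s\le\frac{\Lambda(|M_1|N+c)}{(\sigma'N)^2}.
\]
This tends to zero as $\delta\to0$.
\end{proof}

\section{Distribution of mass for short times}\label{sec:mass}

The next result supplies the hypothesis of Proposition \ref{prop:log}. Its point is that the constants do not depend on how concentrated the initial mass is.

\begin{proposition}\label{prop:mass}
There are $t_*,c_*>0$, depending only on $d,\alpha_0,\Lambda$, with the following property. If $v$ is a Dirichlet solution on $[0,T]$ and $v(0)$ is a probability density on $M_{1/2}$, then
\[
\big|M_1\cap\{v(t)\ge2^{-d-2}\}\big|\ge c_*t^\beta\qquad\text{for }0<t\le t_*\wedge T.
\]
\end{proposition}

\begin{proof}
Let $0<t\le\frac12\wedge T$ throughout.

\textbf{Step 1: An entropy bound.} Let $p=1/(2\beta)\in(0,1]$. Define $\Phi$ by $\Phi(0)=0$ and $\Phi'(s)=1-(1+s^+)^{-p}$. Since $0\le\Phi(s)\le s$ for $s\ge0$, Lemma \ref{lem:chain}(i) gives
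\begin{equation}\label{eq:entropy}
\int_D\Phi(v(t))\d x+\int_0^t\cE^s(v,\Phi'(v))\d s\le1.
\end{equation}
Both terms are nonnegative. By convexity $\Phi(s)\ge\Phi'(1)(s-1)$, and therefore $\|v(t)\|_1\le c$.

\textbf{Step 2: The mass does not concentrate.} Given $h\in(0,1]$, tile $\R^d$ by translates of $M_r$ with $r^\am=h$. Each tile has volume at least $h^\beta$. Summing \eqref{eq:poinc} over the tiles gives Nash's inequality in the usual way (compare \cite{SC02}):
\[
\|v\|_2^2\le\Lambda h\,\cE^t(v,v)+h^{-\beta}\|v\|_1^2.
\]
The function $Y(t)=\|v(t)\|_2^2$ satisfies $Y'=-2\cE^t(v,v)$. Choosing $h=\frac{2t}{\Lambda(\beta+1)}$, we obtain $Y+\frac t{\beta+1}Y'\le ct^{-\beta}$, that is, $(t^{\beta+1}Y)'\le c$. Hence
\begin{equation}\label{eq:L2}
\|v(t)\|_2^2\le ct^{-\beta}.
\end{equation}
By H\"older's inequality, $\int v(t)^{1+p}\d x\le\|v(t)\|_1^{1-p}\|v(t)\|_2^{2p}\le ct^{-1/2}$.

\textbf{Step 3: The mass does not escape.} Let $\tau(x)=1\wedge(2-2|x|_\infty)^+$. This function equals $1$ on $M_{1/2}$ and vanishes outside $M_1$. For $a,b\ge0$ we have $\Phi''(a)=p(1+a)^{-1-p}$ and
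\[
(a-b)^2\le\tfrac1p\,(a-b)(\Phi'(a)-\Phi'(b))\,\big((1+a)^{1+p}+(1+b)^{1+p}\big).
\]
The Cauchy--Schwarz inequality, symmetry, Lemma \ref{lem:cutoff} and Step 2 thus give
\[
\cE^s(v,\tau)^2\le\frac2p\,\cE^s(v,\Phi'(v))\int_{\R^d}(1+v)^{1+p}\,\Gamma^s(\tau)\d x\le cs^{-1/2}\,\cE^s(v,\Phi'(v)).
\]
We test the equation with $\tau$, apply the Cauchy--Schwarz inequality in time, and use \eqref{eq:entropy}:
\[
1-\int\tau v(t)\d x=\int_0^t\cE^s(v,\tau)\d s\le c\Big(\int_0^ts^{-1/2}\d s\Big)^{1/2}\le ct^{1/4}.
\]
So there is $t_*\in(0,\frac12]$ such that $\int_{M_1}v(t)\d x\ge\frac12$ for $t\le t_*$.

Finally, let $G=M_1\cap\{v(t)\ge2^{-d-2}\}$. The set $M_1\setminus G$ carries mass at most $\frac14$. Hence $\frac14\le\int_Gv(t)\d x\le|G|^{1/2}\|v(t)\|_2$, and \eqref{eq:L2} completes the proof.
\end{proof}

\section{Weak Harnack inequality}\label{sec:wH}

We now let a forward and a backward solution meet. The assumptions do not state that $\cE^t$ is coercive on $H$, so we add a small multiple of $\cE^*$ in order to construct these solutions.

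\begin{proof}[Proof of Theorem \ref{thm:wH}]
Estimate \eqref{eq:wH2} follows from \eqref{eq:wH} with $\ell=1$ by integration in $t_1$. To prove \eqref{eq:wH}, we may take $f=0$, after replacing $u$ by $u+(1+t)\|f\|_{L^\infty(Q)}$. We may also assume $\|u(t_1)\|_{L^1(M_{1/2})}=1$. It then suffices to bound $\int u(t_2)\phi\d x$ from below, uniformly over all bounded probability densities $\phi$ on $M_{1/2}$.

For $\kappa\in(0,1)$ let $\cE^t_\kappa=\cE^t+\kappa\cE^*$. This is the form of the pair $(\mu+\kappa\ma,A+\kappa\Id)$. That pair and its time reversal belong to $\cK_0(\alpha_0,\Lambda+2/\alpha_0)$. Theorem \ref{thm:lions} with $V=H_D$ provides nonnegative $v,\hat v\in C([t_1,t_2];L^2)\cap L^2(t_1,t_2;H_D)$ with
\[
\partial_tv=-\cE^t_\kappa(v,\cdot),\quad v(t_1)=u(t_1)\mathbf 1_{M_{1/2}},\qquad\qquad\partial_t\hat v=\cE^t_\kappa(\hat v,\cdot),\quad\hat v(t_2)=\phi.
\]

\textbf{Step 1: Overlap.} Let $h=t_*\wedge(\ell/8)$ and $Z=(t_1+h,t_2-h)\times M_1$, so that $|Z|\ge\frac34\ell|M_1|$. Apply Proposition \ref{prop:mass} to $v$ on $[t_1,t_1+h]$, and then Proposition \ref{prop:log} on $[t_1+h,t_2]$ with $\eps=\ell|M_1|/8$. Do the same for $\hat v$ with time reversed. This yields $\delta=\delta(d,\alpha_0,\Lambda,\ell)>0$ such that $v\ge\delta$ and $\hat v\ge\delta$ hold simultaneously on a subset of $Z$ of measure at least $|Z|-2\eps\ge\ell$.

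Lemma \ref{lem:chain}(i), applied to $v\pm\hat v$ with $\Phi(s)=s^2$, shows that
\[
\frac{\mathrm d}{\mathrm dt}\int v\hat v\d x=-\cE^t_\kappa(v,\hat v)+\cE^t_\kappa(\hat v,v)=0.
\]
Consequently,
\begin{equation}\label{eq:overlap}
\int v(t_2)\phi\d x=\frac1{t_2-t_1}\int_{t_1}^{t_2}\!\!\int v\hat v\d x\d t\ge\frac{\ell\delta^2}2.
\end{equation}

\textbf{Step 2: Comparison.} Fix $0\le\chi\in C_c^\infty(M_2)$ with $\chi=1$ on $D$, and let $z=v-\chi u$. Then $z\le0$ outside $D$, $z^+=(v-u)^+$, $z^+(t_1)=0$, and
\[
\partial_tz\le-\cE^t(v-u,\cdot)-\kappa\cE^*(v,\cdot).
\]
By \eqref{eq:markov} we have $\cE^t(v-u,z^+)\ge0$ and
\[
\cE^*(v,z^+)\ge\cE^*(z^+,z^+)+\cE^*(\chi u,z^+)\ge-\tfrac14\cE^*(\chi u,\chi u).
\]
Lemma \ref{lem:chain}(ii) now gives
\[
\|(v-u)^+(t_2)\|_2^2\le\frac\kappa2\int_{t_1}^{t_2}\cE^*(\chi u,\chi u)\d t,
\]
which tends to zero as $\kappa\to0$. Since $\delta$ does not depend on $\kappa$ or $\phi$, we conclude from \eqref{eq:overlap} that $\int u(t_2)\phi\d x\ge\ell\delta^2/2$, as required.
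\end{proof}

\section{H\"older regularity}\label{sec:HR}

It remains to pass from Theorem \ref{thm:wH} to a decay of oscillation. We use the cylinders $Z_r(t_0,x_0)=(t_0-r^\am,t_0)\times M_r(x_0)$.

\begin{theorem}[Decay of oscillation]\label{thm:osc}
There is $\gamma_0=\gamma_0(d,\alpha_0,\Lambda)\in(0,1)$ with the following property. If $u$ solves $\partial_tu-Lu=0$ in $I\times\Omega\supset Z_R(t_0,x_0)$ and $0<r\le R\le1$, then
\[
\osc_{Z_r(t_0,x_0)}u\le16\,(r/R)^{\gamma_0}\|u\|_{L^\infty(I\times\R^d)}.
\]
\end{theorem}

\begin{proof}
Assume $\|u\|_{L^\infty(I\times\R^d)}=1$ and let $r_j=8^{-j}R$. It is enough to find closed intervals $[-1,1]=J_0\supset J_1\supset\cdots$ with $|J_j|=2\cdot8^{-j\gamma_0}$ and $u\in J_j$ a.e.\ in $Z_{r_j}(t_0,x_0)$.

Suppose that $J_0,\dots,J_j$ have been found. Rescale by Lemma \ref{lem:scaling} with $r=r_j/4$, and map $J_j$ affinely onto $[0,1]$. This turns $u$ into a solution $w$ in $(-2,0)\times M_4$. Because the intervals are nested, both $w$ and $1-w$ are at least $1-8^{i\gamma_0}$ on $(-2,0)\times M_{4\cdot8^i}$ for $0\le i\le j$. For $i=j$ this holds on all of $(-2,0)\times\R^d$. Exchanging $w$ and $1-w$ if necessary, we may assume that $[w(-\frac32)]_{M_{1/2}}\ge\frac12$.

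For $x\in M_2$ and $i\ge1$ we have $M_{8^{i-1}}(x)\subset M_{4\cdot8^{i-1}}$. The tail bound in Lemma \ref{lem:scaling} therefore gives, for a.e.\ $(t,x)\in(-2,0)\times M_2$,
\[
\int_{\R^d}w^-(t,y)\,\tilde\mu(t,x,\mathrm{d}y)\le2d\Lambda\sum_{i=1}^\infty(8^{i\gamma_0}-1)\,8^{1-i}=:\omega(\gamma_0).
\]
Note that $\omega(\gamma_0)\to0$ as $\gamma_0\to0$. Since $w^-=0$ in $M_4$, every test function $\phi\ge0$ in $M_2$ satisfies $\tilde\cE^t(w^-,\phi)\ge-2\omega(\gamma_0)\int\phi\d x$. Thus $w^+=w+w^-$ is a supersolution in $(-2,0)\times M_2$ with $f=-2\omega(\gamma_0)$.

We apply Theorem \ref{thm:wH}, shifted in time, with $t_1=-\frac32$ and $\ell=1$. Since $|M_{1/2}|\ge2^{-2d/\alpha_0}$, it yields
\[
w\ge c_1-2\omega(\gamma_0)\quad\text{a.e.\ in }(-\tfrac12,0)\times M_{1/2},
\]
with $c_1=c_1(d,\alpha_0,\Lambda)>0$. Fix $\gamma_0$ so small that $c_1-2\omega(\gamma_0)\ge1-8^{-\gamma_0}$. The last cylinder contains the image of $Z_{r_{j+1}}(t_0,x_0)$. So we can take for $J_{j+1}$ the part of $J_j$ that corresponds to $[1-8^{-\gamma_0},1]$.
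\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HR}]
Let $R$ be the minimum of $1$ and the distance from $Q'$ to $\R^{d+1}\setminus Q$ in the maximum norm. Put $\eta=(R/2)^{2/\alpha_0}$ and $\gamma=\gamma_0\alpha_0/2$. Let $(t,x),(s,y)\in Q'$ be distinct Lebesgue points of $u$ with $s\le t$, and set $\Delta=|x-y|+|t-s|^{1/\am}$.

If $\Delta\ge\eta$, the bound in \eqref{eq:HR} is trivial. Otherwise $r=2\Delta^{\alpha_0/2}<R$, and we have $y\in M_r(x)$ and $t-s\le r^\am/2$. With $t_0=t+r^\am/4$, both points lie in $Z_r(t_0,x)$, and $Z_R(t_0,x)\subset Q$. Theorem \ref{thm:osc} gives
\[
|u(t,x)-u(s,y)|\le16\,(r/R)^{\gamma_0}\|u\|_{L^\infty(I\times\R^d)}=16\,(\Delta/\eta)^\gamma\|u\|_{L^\infty(I\times\R^d)}.
\]
As $Q'$ is arbitrary, $u$ has a continuous version in $Q$, and this version satisfies \eqref{eq:HR}.
\end{proof}

\end{document}
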